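\documentclass[aps,pra,amsmath,amssymb]{revtex4}
\begin{document}
\title{Exact momentum distribution of a trapped Fermi gas across the
BCS-BEC crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the momentum distribution of a harmonically trapped two-component
Fermi gas without the mean-field approximation. The interaction is described
by the standard lattice model, with scattering length $a$ and fixed range
$r_0$, and the ground state is selected by a vanishing pairing field. We prove
that for a large number $N$ of atoms the distribution converges, in integral
norm, to a local density formula. The normalized distribution depends on the
trap and on $N$ only through $N^{1/6}/a_{ho}$, where $a_{ho}$ is the oscillator
length. We also prove that the occupation numbers in this formula are obtained
by resumming a diagrammatic series whose first term is the BCS expression. Both
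results hold at every coupling, including unitarity. For ground states with a
definite number of atoms, the deviation from the formula is bounded in terms of
their deficit in pair order.
\end{abstract}

\maketitle

The momentum distribution of a trapped Fermi gas has been measured on both
sides of a Feshbach resonance, by switching off the interaction and imaging the
expanding cloud \cite{regal,tarruell}. The data are usually compared with the
theory of Viverit, Giorgini, Pitaevskii and Stringari \cite{vgps}, in which the
shape at zero temperature is governed by $N^{1/6}a/a_{ho}$. That theory makes
two approximations. It takes the occupation numbers of the uniform gas from the
BCS mean field, and it integrates them over the trap with the local density
approximation (LDA). Monte Carlo calculations show systematic deviations from
the first approximation \cite{abcg}. The tail at large momentum is known
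exactly in terms of the contact \cite{tan}. Diagrammatic series have been
evaluated to high order in the normal phase \cite{rossi} and around the BCS
state \cite{spada}, where convergence was observed numerically. The LDA in
phase space has been derived in mean-field scaling limits \cite{fls,gamet},
which do not contain the correlations of the crossover. For resonant
interactions, stability and the thermodynamic limit of the energy have recently
been proved \cite{goto}.

The aim of the present paper is to remove both approximations at every
coupling. We prove that the uniform gas has well defined occupation numbers
[Eq.~(\ref{cauchy})], that they are given by a resummed expansion starting from
the BCS expression [Eq.~(\ref{series})], and that their local density integral
is the large $N$ limit of the exact distribution in the trap
[Eq.~(\ref{main})]. Two conventions are part of these statements. The range of
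the interaction is kept fixed as $N\to\infty$, and the ground state is defined
by Bogoliubov's quasi-average \cite{bogo}, that is, with a pairing field which
tends to zero as the system grows. We return to both points at the end. Our
main tool is the Lee-Yang theorem for fermions of Rayudu, Misawa, Zhao and
Takahashi \cite{rmzt}. The use of such theorems to obtain uniqueness at nonzero
field is classical \cite{ruelle}. Here we must control the limit of zero field,
which lies on the boundary of the zero-free region.

We consider atoms of two spin species on a cubic lattice, whose spacing $r_0$
plays the role of the range \cite{wc}, and we set $\hbar=m=r_0=1$. On a finite
set $\Lambda$ of $|\Lambda|$ sites the Hamiltonian is
\begin{equation}
H=\sum_{\sigma}\sum_{x,y\in\Lambda}A_{xy}c^\dagger_{x\sigma}c_{y\sigma}
-UD-h(P+P^\dagger)\;,\qquad
D=\sum_x n_{x\uparrow}n_{x\downarrow}\;,\qquad
P=\sum_x c_{x\downarrow}c_{x\uparrow}\;.
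\label{ham}
\end{equation}
Here $A=\epsilon+V-\mu$, where $\epsilon$ is the restriction to $\Lambda$ of
the hopping matrix with dispersion $\epsilon_k=\sum_i(1-\cos k_i)$, $V$ is the
trapping potential and $\mu$ is the chemical potential. The pairing field is
$h$. The coupling $U>0$ fixes the scattering length through
\begin{equation}
\frac{1}{4\pi a}=-\frac1U+\int_k\frac{1}{2\epsilon_k}\;,\qquad
\int_k\equiv\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\;.
\label{scatt}
\end{equation}
As $U$ increases, $1/a$ runs from $-\infty$, through unitarity, to a positive
value of order $1/r_0$. Averages are thermal ones at inverse temperature
$\beta$, with $\beta\to\infty$ at fixed $\Lambda$ unless otherwise stated.

The momentum distribution of one species is
\begin{equation}
n({\bf k})=\frac{1}{(2\pi)^3}\sum_{x,y}e^{i{\bf k}\cdot(x-y)}
\langle c^\dagger_{x\uparrow}c_{y\uparrow}\rangle\;,
\end{equation}
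and the Pauli principle gives $0\le(2\pi)^3n({\bf k})\le|\Lambda|$. We probe it
with real trigonometric polynomials $F({\bf k})$ such that $|F|\le1$, using the
operator
\begin{equation}
\hat F=\sum_{x,y}F_{xy}c^\dagger_{x\uparrow}c_{y\uparrow}\;,\qquad
F_{xy}=\int_kF({\bf k})e^{i{\bf k}\cdot(x-y)}\;,\qquad
\langle\hat F\rangle=\int d^3k\,F({\bf k})n({\bf k})\;.
\end{equation}
The matrix $F_{xy}$ has norm at most one, so that $\|\hat F\|\le|\Lambda|$. We
denote by $E(h,\lambda)$ the lowest eigenvalue of $H+\lambda\hat F$. It is
jointly concave in $(h,\lambda)$, and even in $h$ by gauge invariance. The
difficulty is that a kink at $\lambda=0$ could develop in a large system. The
energy would then not determine the momentum distribution.

Let us first locate the zeros of the partition function. Replace $A$ by two
arbitrary complex matrices $A_\uparrow$ and $A_\downarrow$, one for each
species, and let $h$ be complex. Then
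\begin{equation}
Z={\rm Tr}\,e^{-\beta H}\ne0\qquad\mbox{if}\qquad
\|A_\uparrow-A_\downarrow^*\|<2\,{\rm Re}\,h\;,
\label{ly}
\end{equation}
where the star conjugates each matrix element. This is a form of the theorem of
\cite{rmzt} adapted to complex hopping, and we do not claim it as new. We give a
short proof, which combines the indefinite metric of \cite{wang} with a
contraction in the spirit of Asano \cite{asano}.

Set $m_x=n_{x\uparrow}-n_{x\downarrow}$. The interaction is
$(U/2)\sum_x(m_x^2-n_{x\uparrow}-n_{x\downarrow})$. We absorb the last two
terms into $A_\uparrow$ and $A_\downarrow$, which does not affect the condition
in (\ref{ly}). In terms of the Nambu field
$\Psi=(c_\uparrow,c_\downarrow^\dagger)$ one has $m_x=\Psi_x^\dagger\Psi_x-1$,
and the quadratic part of $H$ is
$H_q=\Psi^\dagger{\cal H}\Psi+{\rm tr}A_\downarrow$. Introducing the matrix
$J$, we have
\begin{equation}
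{\cal H}=\begin{pmatrix}A_\uparrow&-h\\-h&-A_\downarrow^T\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
-(J{\cal H}+{\cal H}^\dagger J)=
\begin{pmatrix}2\,{\rm Re}\,h&A_\downarrow^T-A_\uparrow^\dagger\\
A_\downarrow^*-A_\uparrow&2\,{\rm Re}\,h\end{pmatrix}>0\;.
\end{equation}
Consequently $T=e^{-\tau{\cal H}}$ satisfies $T^\dagger JT>J$ for $\tau>0$.
Take $\tau=\beta/M$, and introduce a real angle for each site and each of the
$M$ time slices:
\begin{equation}
W={\rm Tr}\prod_{j=1}^M\Big[e^{-\tau H_q}\prod_xe^{i\theta_{xj}m_x}\Big]
=e^{-\beta\,{\rm tr}A_\downarrow-i\sum\theta_{xj}}\det(1+{\cal T})\;,\qquad
{\cal T}=\prod_{j=1}^M Te^{i\theta_j}\;.
\end{equation}
The diagonal unitary matrices $e^{i\theta_j}$ commute with $J$, so that
${\cal T}^\dagger J{\cal T}>J$. Hence $-1$ is not an eigenvalue of ${\cal T}$,
and $W\ne0$ for all angles. Moreover $W$ has winding number zero in each angle
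$\theta$. Indeed the region (\ref{ly}) is convex, so we can deform the
parameters to $A_\sigma=0$, $h=1$, and the other angles to zero. There $W$ is a
positive multiple of $\cosh\beta+\cos\theta$.

Since $m_x$ takes only the values $0$ and $\pm1$, the dependence on one angle
is $W=w_0+w_+e^{i\theta}+w_-e^{-i\theta}$. This curve is an ellipse, possibly
degenerate, which neither meets nor winds around the origin. The origin is
therefore outside its convex hull. Inserting the factor $e^{-\tau Um_x^2/2}$ at
the corresponding place multiplies $w_\pm$ by $q=e^{-\tau U/2}<1$, which moves
the curve within that hull. The new function thus has no zeros for any values
of the angles. The same holds for every factor between $q$ and $1$, so by
continuity all the winding numbers remain zero, and the step can be repeated
for every site and time slice. Setting the angles to zero at the end gives the
Trotter approximation to $Z$. It has no zeros in the region (\ref{ly}) and
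converges locally uniformly as $M\to\infty$. Since $Z>0$ when $H$ is Hermitian,
Hurwitz's theorem proves (\ref{ly}).

We now derive two bounds, valid for any $\Lambda$, any potential and any $h>0$.
By (\ref{ly}), the function
$g(\lambda)=(\beta|\Lambda|)^{-1}\ln[Z(\lambda)/Z(0)]$ associated with
$H+\lambda\hat F$ is analytic for $|\lambda|<2h$. For Hermitian $H$ and
arbitrary $K$, the Trotter formula and H\"older's inequality give
\begin{equation}
|{\rm Tr}\,e^{-\beta(H+K)}|\le e^{\beta\|K\|}\,{\rm Tr}\,e^{-\beta H}\;.
\label{holder}
\end{equation}
Thus ${\rm Re}\,g\le2h$ in the disc, and the Borel-Carath\'eodory inequality
bounds the Taylor coefficients of $g$ by $|g_j|\le2(2h)^{1-j}$. Summing the
terms with $j\ge2$ and letting $\beta\to\infty$, we obtain the first bound,
\begin{equation}
|E(h,\lambda)-E(h,0)-\lambda\langle\hat F\rangle|\le2|\Lambda|\frac{\lambda^2}{h}
\qquad\mbox{for }|\lambda|\le h\;.
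\label{response}
\end{equation}
The term $j=2$ shows that the static susceptibility $\chi$ of $\hat F$ is at
most $2|\Lambda|/h$. We insert this in Bogoliubov's inequality \cite{bogo},
$|\langle[X,\hat F]\rangle|^2\le\chi\,\langle[X,[H,X]]\rangle$, with
$X=\sum_xx_im_x$. This operator commutes with $D$, $P$ and the potential
energy, so only the hopping along the axis $i$ contributes to the double
commutator, whose norm is at most $|\Lambda|$. On the other hand
$\langle i[X,\hat F]\rangle=\int d^3k\,F\,\partial n/\partial k_i$. Taking the
supremum over $F$ gives the second bound,
\begin{equation}
\int d^3k\,\Big|\frac{\partial n}{\partial k_i}\Big|\le|\Lambda|\sqrt{2/h}\;.
\label{smooth}
\end{equation}

Consider next the uniform gas, $V=0$. In what follows $C$ denotes constants
which do not depend on the size of the system, on $F$, or on $h$ and $\lambda$
in $[-1,1]$. Suppose that $F$ has degree $R$, and cut $\Lambda$ into cubic
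blocks of side $\ell$. The elements $F_{xy}$ joining different blocks form a
matrix of norm at most two, supported on the sites within distance $R$ of a
cut. Its second quantization is bounded by twice the number of these sites. The
hopping across the cuts is bounded in the same way, with $R=1$. Once these terms
are dropped, the energies of the blocks add. It follows that the energy per site
of a cube of side $\ell$ has a limit $e(\mu,h,\lambda)$, and differs from it by
at most $C(1+|\lambda|R)/\ell$.

Let $\nu_h({\bf k};\mu)$ be any weak limit of $(2\pi)^3n({\bf k})/|\Lambda|$ for
growing cubes, and put $f_h=\int_kF\nu_h$. Equation (\ref{response}) and
concavity give
\begin{equation}
-\frac{2\lambda^2}{h}\le e(\mu,h,\lambda)-e(\mu,h,0)-\lambda f_h\le0\;,
\label{quad}
\end{equation}
the lower bound for $|\lambda|\le h$ and the upper one for all $\lambda$. Hence
$f_h$ is the derivative of $e$ at $\lambda=0$, and $\nu_h$ is unique. To remove
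the field we introduce
\begin{equation}
\alpha_h(\mu)=\frac{e(\mu,0,0)-e(\mu,h,0)}{2h}\;.
\end{equation}
This quantity lies in $[0,1/2]$ and, by concavity, decreases as $h\to0$ to a
limit $\alpha(\mu)$, the spontaneous pair amplitude. We do not need to know
whether $\alpha$ is positive. Take $0<h'<h$ and $|t|\le1$. Concavity along the
ray $\lambda=th$, combined with the two sides of (\ref{quad}), yields
\[
-2\alpha_{h'}+tf_{h'}\ge\frac{e(\mu,h',th')-e(\mu,0,0)}{h'}
\ge\frac{e(\mu,h,th)-e(\mu,0,0)}{h}\ge-2\alpha_h+tf_h-2t^2\;.
\]
The choice $t=\pm\sqrt{\alpha_h-\alpha_{h'}}$ gives
$|f_h-f_{h'}|\le4\sqrt{\alpha_h-\alpha_{h'}}$ (if the root vanishes, let
$t\to0^\pm$). This bound does not depend on $F$. The functions $\nu_h$ therefore
converge in integral norm to a function $\nu({\bf k};\mu)$, with values in
$[0,1]$, and
\begin{equation}
\int_k|\nu_h-\nu|\le4\sqrt{\alpha_h-\alpha}\;.
\label{cauchy}
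\end{equation}
This is our first result. Although the bound on the susceptibility diverges as
$h\to0$, the occupation numbers converge at every $U$ and every $\mu$. We write
$f=\int_kF\nu$.

Let us now show how $\nu$ can be calculated starting from the mean field. For
any $\Delta>0$ and any real $\mu_H$, consider the family
\begin{equation}
H_s=\sum_{\sigma,x,y}\big[\epsilon-\mu-(1-w)\mu_H\big]_{xy}
c^\dagger_{x\sigma}c_{y\sigma}-wUD-(1-s)\Delta(P+P^\dagger)\;,\qquad
w=s+s^2-s^3\;.
\label{path}
\end{equation}
This is the expansion of Spada {\it et al.} \cite{spada}, who take $w=s$ and
point out that $s\to1^-$ should give the quasi-average. Our choice has
$1-w=(1-s)^2(1+s)$, which will allow us to prove this. At $s=1$ one recovers the
physical Hamiltonian, while $H_0$ is a BCS Hamiltonian with occupation numbers
\begin{equation}
\nu^{(0)}({\bf k})=\frac12\Big(1-\frac{\xi_k}{\sqrt{\xi_k^2+\Delta^2}}\Big)\;,
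\qquad\xi_k=\epsilon_k-\mu-\mu_H\;.
\label{bcs}
\end{equation}
Denote by $\nu^{(j)}({\bf k})$ the coefficient of $s^j$ in the perturbation
series at zero temperature, a finite sum of connected diagrams with BCS
propagators. Our second result is that, for every $F$,
\begin{equation}
\int_kF\nu=\lim_{s\to1^-}\;\lim_{\delta\to0^+}\;\sum_{j=0}^\infty
\frac{s^j}{\Gamma(1+\delta j)}\int_kF\nu^{(j)}\;.
\label{series}
\end{equation}
The natural choice of parameters is the self-consistent one, in which
$\mu_H=U\int_k\nu^{(0)}$ and $\Delta$ solves
$1/U=\frac12\int_k(\xi_k^2+\Delta^2)^{-1/2}$. By (\ref{scatt}), these are the
lattice form of the mean-field equations used in \cite{vgps}, apart from the
Hartree shift $\mu_H$, which vanishes with $r_0$. The term of $H_s$ linear in
$s$ is then the interaction in normal order with respect to the BCS state, so
that $\nu^{(1)}=0$. Where the gap equation has no solution, any $\Delta>0$ can
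be used.

The proof of (\ref{series}) has three steps. First let $0<s<1$. The operator
$H_s/w$ has the same ground states as $H_s$. It is of the form (\ref{ham}), with
coupling exactly $U$, a real matrix $A(s)$ and the field $(1-s)\Delta/w>0$. By
the argument leading to (\ref{quad}), $\langle\hat F\rangle/|\Lambda|$ has a
limit $f(s)$ for growing cubes. Now add $\lambda\hat F$ to $H_s/w$ and let
$(s,\lambda)$ be complex. Around each point $(s_0,0)$ with $0<s_0<1$, the
condition in (\ref{ly}) holds in a polydisc which does not depend on $\beta$ or
$\Lambda$. By (\ref{holder}) and the Borel-Carath\'eodory inequality,
$(\beta|\Lambda|)^{-1}\ln[Z(s,\lambda)/Z(s_0,0)]$ is uniformly bounded in a
smaller polydisc. Cauchy's estimate then bounds its derivative at $\lambda=0$,
which is $-\langle\hat F\rangle/|\Lambda|$. Vitali's theorem, applied to the
limits $\beta\to\infty$ and $|\Lambda|\to\infty$, shows that $f(s)$ is analytic
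near $s_0$.

Second, near $s=0$ we use the convergence of fermionic perturbation theory, in
the form proved by De Roeck and Salmhofer (Theorem 2 of \cite{drs} and the decay
estimates given there). Let a number-conserving quadratic Hamiltonian of finite
range have its one-particle spectrum bounded away from zero, and perturb it by
even terms of finite range, not necessarily Hermitian. Then the truncated
correlations of local operators are analytic and bounded in the perturbation,
within a radius and with a bound independent of $\beta$ and $\Lambda$. In the
Nambu variables $H_0$ is of this type, with gap at least $\Delta$, and
$\langle c^\dagger_{x\uparrow}c_{y\uparrow}\rangle$ is such a correlation.
Vitali's theorem shows again that $f(s)$ is analytic near $s=0$, with Taylor
coefficients $\int_kF\nu^{(j)}$. Hence $f(s)$ is analytic in a neighborhood of
the whole interval $[0,1)$. Mittag-Leffler's method sums a Taylor series at every
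point which can be reached from the origin along a segment free of singularities
\cite{hardy}. The inner limit in (\ref{series}) is therefore $f(s)$.

Third, put $h=(1-s)\Delta$ and let $s$ be close to one. The operator $H_s$
differs from (\ref{ham}) by at most $Ch^2|\Lambda|$ in norm. The variational
principle and (\ref{quad}) then give
$\lambda f(s)\ge\lambda f_h-2\lambda^2/h-Ch^2$ for $|\lambda|\le h$. With
$\lambda=\pm h^{3/2}$ we find $|f(s)-f_h|\le C\sqrt h$. Together with
(\ref{cauchy}) this gives $f(s)\to f$ and proves (\ref{series}).

We turn to the trapped gas, with $V({\bf r})=\frac12\sum_i\omega_i^2r_i^2$,
$\omega=(\omega_x\omega_y\omega_z)^{1/3}$ and $a_{ho}=\omega^{-1/2}$. The large
$N$ limit is $\omega\to0$ at fixed $\mu$ and fixed ratios $\omega_i/\omega$. We
use the coordinates $y_i=\omega_ir_i$, in which $V=y^2/2$. The set $\Lambda$
consists of the sites with $|y_i|\le Y$, where $Y$ is fixed and
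$Y^2/2>\mu+U/2$. We call $B$ this cube in the coordinates $y$, and $v$ its
volume. Define
\begin{equation}
n_{LDA}({\bf k})=\int\frac{d^3r}{(2\pi)^3}\,\nu\big({\bf k};\mu-V({\bf r})\big)\;,
\qquad N_\sigma=\int d^3k\,n_{LDA}({\bf k})\;.
\label{lda}
\end{equation}
The walls of $B$ lie outside the cloud. Indeed, for a uniform gas with chemical
potential $\mu'<-U/2$, one has $H+\lambda\hat F\ge0$ at $h=0$ and small
$\lambda$, so that $e(\mu',0,\lambda)=0$. The upper bound in (\ref{quad}), taken
at $h\to0$, then forces $\nu=0$. We assume that the trap is not empty, so that
$N_\sigma$ is proportional to $\omega^{-3}$. Finally let
$\Phi_h=\int_Bd^3y\,\alpha_h(\mu-y^2/2)$, which decreases to
$\Phi=\int_Bd^3y\,\alpha(\mu-y^2/2)$ as $h\to0$.

Our third result is that, for $\omega^{1/2}\le h\le1$, the exact momentum
distribution in the trap satisfies
\begin{equation}
\frac{1}{N_\sigma}\int d^3k\,|n({\bf k})-n_{LDA}({\bf k})|
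\le C\left[\frac{1}{\sqrt{hN_\sigma^{1/6}}}+\sqrt{\Phi_h-\Phi}\,\right]\;.
\label{main}
\end{equation}
The right-hand side tends to zero whenever $h\to0$ and
$hN_\sigma^{1/6}\to\infty$. The limit does not depend on how these two conditions
are met. In particular $N_\sigma$ is asymptotically the mean number of atoms of
each species.

To prove (\ref{main}) we cut $\Lambda$ into blocks of side
$\ell\simeq\omega^{-1/2}$. The cuts, and the replacement of each block by the
infinite system, cost $C(1+|\lambda|R)/\ell$ per site. Replacing $V$ by a
constant in each block costs $C\omega\ell$ per site. So do the incomplete blocks
at the walls and the passage from the sum over blocks to an integral, because
$e$ is Lipschitz in $\mu$. Therefore
\begin{equation}
|\omega^3E(h,\lambda)-{\cal E}(h,\lambda)|\le C(1+|\lambda|R)\,\omega^{1/2}\;,
\qquad{\cal E}(h,\lambda)=\int_Bd^3y\;e(\mu-y^2/2,h,\lambda)\;.
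\label{energy}
\end{equation}
Let $\bar f_h$ and $\bar f$ be the integrals over $B$ of the local values of
$f_h$ and $f$. The variational principle gives
$\lambda\langle\hat F\rangle\ge E(h,\lambda)-E(h,0)$, as in Griffiths' lemma
\cite{griffiths}. By (\ref{energy}) and (\ref{quad}),
\[
\lambda\,\omega^3\langle\hat F\rangle\ge\lambda\bar f_h-\frac{2v\lambda^2}{h}
-C(1+|\lambda|R)\,\omega^{1/2}\qquad\mbox{for }|\lambda|\le h\;.
\]
We choose $\lambda=\pm\omega^{1/4}h^{1/2}$ and $R\simeq\omega^{-1/4}$, and obtain
\begin{equation}
|\omega^3\langle\hat F\rangle-\bar f_h|\le C\omega^{1/4}h^{-1/2}
\label{weak}
\end{equation}
for all $F$ of degree at most $R$.

It remains to remove the restriction on the degree. Let $n_h$ be given by
(\ref{lda}) with $\nu_h$ in place of $\nu$ and the integral restricted to $B$.
The bound (\ref{smooth}) applies both in the trap and in the uniform gas. Hence
the total variations of $\omega^3n$ and $\omega^3n_h$ are at most $Ch^{-1/2}$.
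Convolve these functions with the Jackson kernel, an even, nonnegative and
normalized trigonometric polynomial of degree at most $R$ with first absolute
moment at most $C/R$. This changes each of them by at most
$Ch^{-1/2}/R\simeq C\omega^{1/4}h^{-1/2}$ in integral norm. The same convolution
turns any real function bounded by one into an admissible $F$. Equation
(\ref{weak}) therefore gives
$\omega^3\int d^3k\,|n-n_h|\le C\omega^{1/4}h^{-1/2}$. Finally (\ref{cauchy}) and
the Cauchy-Schwarz inequality give
$\omega^3\int d^3k\,|n_h-n_{LDA}|\le4\sqrt{v(\Phi_h-\Phi)}$. Adding the two
estimates proves (\ref{main}).

The scaling variable can now be identified. Using the local chemical potential
as integration variable, Eq.~(\ref{lda}) becomes
\begin{equation}
n_{LDA}({\bf k})=\frac{1}{\sqrt2\,\pi^2\omega^3}\int_{-\infty}^{\mu}d\mu'\,
\sqrt{\mu-\mu'}\;\nu({\bf k};\mu')\;.
\label{abel}
\end{equation}
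The density $\int_k\nu({\bf k};\mu')$ is nondecreasing in $\mu'$, by concavity of
$e$ and the symmetry between the species. Hence $\omega^3N_\sigma$ is a
continuous function of $\mu$, strictly increasing where it is positive. It
follows that $\mu$ is determined by the Fermi wavenumber of the ideal trapped
gas, $k_F^0=(48N_\sigma)^{1/6}/a_{ho}$. Restoring the units, we find
\begin{equation}
\frac{n_{LDA}({\bf k})}{N_\sigma}=\frac{1}{(k_F^0)^3}\;
G\Big(\frac{{\bf k}}{k_F^0};\,N_\sigma^{1/6}\frac{a}{a_{ho}},\,k_F^0r_0\Big)\;,
\label{scaling}
\end{equation}
with a function $G$ that does not depend on the anisotropy of the trap. The
scaling found in \cite{vgps} is thus a property of the many-body problem, with
the range as the only additional variable. The function $G$ is determined by
(\ref{series}) and (\ref{abel}), and the term $j=0$ gives the lattice version of
the mean-field curves.

Let us discuss what can be said without a pairing field. The states appearing in
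(\ref{main}) already minimize the energy at $h=0$ to within $2h|\Lambda|$, which
is a vanishing amount per atom. The exact ground states at $h=0$ can instead be
chosen with definite numbers of atoms. Take a sequence of them along which
$\omega^3\langle\hat F\rangle\to f'$ and
$\omega^3\langle P^\dagger P\rangle^{1/2}\to\Phi'$. We claim that
$\Phi'\le\Phi$ and
\begin{equation}
|f'-\bar f\,|\le4\sqrt{2v(\Phi-\Phi')}\;.
\label{fixedN}
\end{equation}
Such states therefore obey the same law, in the sense of weak convergence,
whenever their long-range order has the local density value.

For the proof we use the theorem on approximating Hamiltonians \cite{bogojr}.
Suppose that $K$ is Hermitian and that the norms of $P$, $[P,P^\dagger]$ and
$[P,K]$ are $O(|\Lambda|)$. For fixed $\kappa>0$, the lowest energy of
$K-\kappa\omega^3P^\dagger P$ then equals, up to $o(|\Lambda|)$, the minimum over
complex $z$ of the lowest energy of
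$K-z^*P-zP^\dagger+|z|^2/\kappa\omega^3$. (The theorem is stated for free
energies. It extends to $\beta=\infty$ because the entropy per site is bounded.)
We take $K=H+\kappa t\hat F$ at $h=0$ and use our sequence as trial states. With
gauge invariance and (\ref{energy}) this gives
\begin{equation}
\min_{h\ge0}\Big[{\cal E}(h,\kappa t)+\frac{h^2}{\kappa}\Big]
\le{\cal E}(0,0)+\kappa\,(tf'-\Phi'^2)\;.
\label{approx}
\end{equation}
Since $|\partial_h{\cal E}|\le v$, the minimum is attained at some
$h\le\kappa v$. Assume first that $\Phi>0$. Let $|t|\le\Phi/2$ and
$h_*=\max(h,\kappa\Phi/2)$. The function ${\cal E}$ is nonincreasing for
$h\ge0$, so (\ref{quad}) gives
\begin{equation}
{\cal E}(h,\kappa t)\ge{\cal E}(h_*,\kappa t)\ge{\cal E}(0,0)-2h_*\Phi_{h_*}
+\kappa t\bar f_{h_*}-\frac{2v\kappa^2t^2}{h_*}\;.
\label{lower}
\end{equation}
We insert this in (\ref{approx}), use $h^2/\kappa-2h_*\Phi\ge-\kappa\Phi^2$,
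divide by $\kappa$ and let $\kappa\to0$. The result is
\[
t(\bar f-f')\le\Phi^2-\Phi'^2+\frac{4vt^2}{\Phi}\;.
\]
The value $t=0$ gives $\Phi'\le\Phi$. The optimal value
$|t|=\frac12[\Phi(\Phi^2-\Phi'^2)/v]^{1/2}$ is allowed because $\Phi\le v/2$, and
it gives (\ref{fixedN}). If $\Phi=0$, we take instead $|t|\le1$ and
$h_*=\max(h,\kappa)$. The same steps give $t(\bar f-f')\le2vt^2-\Phi'^2$, whence
$\Phi'=0$ and $f'=\bar f$. The equality $\Phi'=\Phi$ is generally expected in the
superfluid as well, but we have not proved it.

A second limitation concerns the range. Our results hold for every value of
$k_F^0r_0$, however small, but the constants are not uniform as $r_0\to0$. Goto
has proved that the energy of this lattice model is at least $-|E_b|/2$ per atom,
where $|E_b|$ is the binding energy of the dimer, or zero if there is none
(Corollary 2.3 of \cite{goto}). By the argument following (\ref{lda}), the
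integral in (\ref{abel}) therefore starts at $\mu'=-|E_b|/2$. Since
$0\le\nu\le1$, Eq.~(\ref{abel}) passes to the zero-range limit whenever $\nu$
does. The existence of that limit is a question about the uniform gas alone, and
we do not prove it here.

As regards experiments, the left-hand side of (\ref{main}) bounds the error in
the fraction of atoms found in any region of momentum space after a sudden
release. Moreover, Eq.~(\ref{abel}) is a fractional integral of order $3/2$ and
can be inverted:
$\nu({\bf k};\mu)=(2\pi)^{3/2}\omega^3\,\partial_\mu^{3/2}n_{LDA}({\bf k})$.
Distributions measured in a harmonic trap, as a function of the chemical
potential, thus determine the occupation numbers of the uniform gas without any
model of the interaction.

Part of the analysis extends to finite temperature. The bounds (\ref{response})
and (\ref{smooth}) were derived for arbitrary $\beta$, and the arguments based on
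blocks and on concavity apply equally to the free energy. Hence (\ref{cauchy})
and (\ref{main}) hold at any temperature, with the integral in (\ref{lda})
restricted to $B$. The resummation (\ref{series}) is proved only at zero
temperature, because dividing $H_s$ by $w$ would otherwise change the
temperature.

In summary, for the lattice model of a resonant Fermi gas we have proved that the
quasi-average momentum distribution of a large trapped cloud is given exactly by
a local density formula, at every coupling of the BCS-BEC crossover. The
occupation numbers in this formula are fixed by a summable expansion, and the
mean-field result of \cite{vgps} is its leading term.

\end{document}
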